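\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp bounds on superradiant scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wronskian criterion for superradiance decides whether a wave is amplified, but not by how much. By continuing the wave around the event horizon and along a line in the complex radial plane, we obtain a second criterion, which bounds the amplification without solving the wave equation. We prove that a scalar wave of any mass and charge, scattered by any Kerr--Newman black hole, gains at most a fraction $\tanh[(\omega_c-\omega)/2T]$ of its energy. Here $\omega_c$ is the superradiant threshold and $T$ is the Hawking temperature. The bound is optimal, and it establishes the ceiling of $100\%$ seen in numerical work. For a draining vortex with drain rate $A$ and circulation $B$ we derive explicit upper and lower bounds, and show that the gain is always smaller than $B^2/(A^2+B^2)$.
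\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%% Motivation
A wave sent towards a rotating or charged absorber can return with more energy than it carried in. This effect, superradiance, was predicted for conducting cylinders~\cite{Zeldovich} and black holes~\cite{Starobinsky,Bekenstein}, and has been measured in a water vortex~\cite{TorresExp}. Richartz, Weinfurtner, Penner and Unruh~\cite{RWPU} showed that its occurrence is governed by a Wronskian at the inner boundary and by the dissipative part of the effective potential. Their criterion fixes the sign of the gain $Z=|\mathcal R|^2-1$, where $\mathcal R$ is the reflection coefficient, but leaves its size undetermined.

No bound on $Z$ can hold for all systems. A step potential gives arbitrarily large gains~\cite{BNVflux}, gravitational waves on Kerr reach $138\%$~\cite{TP}, and charged black holes in de Sitter space show resonances far above $100\%$~\cite{Mascher,Destounis}. For a charged scalar field on Reissner--Nordstr\"om, however, numerical integration shows $Z$ approaching $100\%$ from below as the charge grows~\cite{BCP}. To our knowledge this ceiling has not been proved. WKB estimates, such as those for vortices~\cite{TorresWKB,Patrick}, come without error bounds. The rigorous Kerr--Newman bounds of~\cite{BNVKN} concern neutral massless fields and diverge at both ends of the superradiant band.

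In this paper, we supplement the criterion of~\cite{RWPU} with one that controls the size of the effect. We use it to prove that every superradiant mode of a minimally coupled scalar field, of any mass and charge, on any subextremal Kerr--Newman background obeys
\begin{equation}\label{main}
0<Z<\tanh\frac{\omega_c-\omega}{2T},
\end{equation}
and that $Z\le1$ on extremal backgrounds. The right-hand side cannot be lowered for any value of $(\omega_c-\omega)/T$. We then treat the draining vortex, for which we obtain a stronger, two-sided estimate. Finally, we draw consequences for real-frequency modes and for spontaneous emission.

%%%%%%%%%%%%%%%%%%%%%%%% Size of superradiance
Consider a scattering process whose radial equation is
\begin{equation}\label{radial}
\Delta\,(\Delta F')'+PF=0,\qquad P=K^2-\Lambda\Delta ,
\end{equation}
where a prime denotes $d/dr$. The substitution $f=\tilde rF$, $d\xi/dr=\tilde r^2/\Delta$, with a positive function $\tilde r\sim r$, gives the equation $d^2f/d\xi^2+Vf=0$ of~\cite{RWPU}. We assume that $\Delta$, $K$ and $\Lambda$ are holomorphic near a quadrant $\re r\ge r_0>0$, $\im r\ge0$, real for real $r$, and meromorphic at infinity, with
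\begin{equation}\label{infinity}
\begin{gathered}
\Delta=r^2+O(r),\qquad K=kr^2+O(r),\\
\Lambda=2k\tau r+O(1),\qquad k>0 .
\end{gathered}
\end{equation}
The only zero of $\Delta$ in the quadrant is a simple one, the horizon $r_+>r_0$, and $K_+=K(r_+)\ne0$. We write
\begin{equation}
s=\frac{K_+}{\Delta'(r_+)}=\frac{\omega-\omega_c}{4\pi T},\qquad E=e^{4\pi s},
\end{equation}
so that superradiant modes have $E<1$. There are many ways of splitting a given $P$ into $K$ and $\Lambda$ at fixed $K_+$, and we will use this freedom.

Let $S'=K/\Delta$, with $S$ real for $r>r_+$, and let $F=e^{iS}w$ be the solution that is purely outgoing at infinity. Then
\begin{equation}\label{weq}
(\Delta w')'+2iKw'+iK'w-\Lambda w=0 .
\end{equation}
By the standard theory of irregular singular points of rank one (\cite{Olver}, Chap.~7), we can normalise $w$ so that
\begin{equation}\label{wasym}
w=r^{-1-i\tau}\left[1+O(r^{-1})\right],\qquad w'=O(r^{-2}),
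\end{equation}
uniformly for $0\le\arg r\le\pi/2$. Near the horizon,
\begin{equation}
F\simeq\alpha\,(r-r_+)^{is}+\beta\,(r-r_+)^{-is},
\end{equation}
where the second term has ingoing group velocity. The scattering solution $F^*+\mathcal RF$ must contain only the ingoing term, whence $\mathcal R=-\beta^*/\alpha$.

The current $j=\Delta\im(F^*F')$ is constant on the real axis on either side of $r_+$. Outside the horizon it gives the conservation relation of~\cite{RWPU},
\begin{equation}\label{jext}
j_{\rm ext}=k=K_+\left(|\alpha|^2-|\beta|^2\right).
\end{equation}
Continuing $F$ to $r<r_+$ through the upper half-plane gives a second relation,
\begin{equation}\label{jint}
j_{\rm int}=K_+\left(e^{-2\pi s}|\alpha|^2-e^{2\pi s}|\beta|^2\right).
\end{equation}
We define the real number
\begin{equation}\label{nudef}
\nu=-e^{2\pi s}\,j_{\rm int}/j_{\rm ext},
\end{equation}
which does not depend on the splitting of $P$. Solving (\ref{jext}) and (\ref{jint}), we find
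\begin{equation}\label{alphabeta}
|\alpha|^2=\frac{k\,(\nu+E)}{K_+(E-1)},\qquad
|\beta|^2=\frac{k\,(\nu+1)}{K_+(E-1)} .
\end{equation}
Thus $\nu+E\ge0$, with equality only if $\alpha=0$, and otherwise\footnote{Continuation around the horizon is the device of Damour and Ruffini~\cite{DR}. An asymptotic formula of the shape~(\ref{exact}), with $\nu=3$ for a scalar field on Schwarzschild, was found by Neitzke at large imaginary frequency~\cite{Neitzke}. Here the frequency is real and the formula is exact; the problem is to bound $\nu$.}
\begin{equation}\label{exact}
Z=\frac{1-E}{\nu+E}.
\end{equation}
Hence, for a superradiant mode, \emph{the necessary and sufficient condition for the bound~(\ref{main}) is $\nu>1$}.

To estimate $\nu$, we follow the current along the line $r=r_0+i\sigma$, $\sigma\ge0$, which joins the interior to infinity. A dot denotes $d/d\sigma$. Let $h(\sigma)$ be any smooth real function with $h(0)=0$ and $h,\dot h\to0$ as $\sigma\to\infty$. Setting $\chi=(1+ih)^{1/2}$ and $w=\chi u$, equation~(\ref{weq}) becomes
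\begin{equation}\label{ueq}
\frac{d}{d\sigma}\left(\mathsf D\dot u\right)+2\mathsf K\dot u+\dot{\mathsf K}u-\mathsf Lu=0,
\end{equation}
where
\begin{equation}
\begin{gathered}
\mathsf D=-\Delta\chi^2,\qquad \mathsf K=K\chi^2,\\
\mathsf L=\Lambda\chi^2+\chi\frac{d}{d\sigma}(\Delta\dot\chi).
\end{gathered}
\end{equation}
We introduce the quantity\footnote{Identities of this type along complex paths go back to Hille's Green transform~\cite{Hille}. The last term of $J$ is the one used in proving Hardy's inequality.}
\begin{equation}
J=\re\left[u^*(\mathsf D\dot u+\mathsf Ku)\right]+\tfrac12\sigma|u|^2 ,
\end{equation}
whose derivative, by~(\ref{ueq}), is
\begin{align}\label{Jdot}
\dot J={}&(\re\mathsf D)\,|\dot u|^2+\left(\re\mathsf L+\tfrac12\right)|u|^2\nonumber\\
&+\sigma\re(u^*\dot u)+2(\im\mathsf K)\im(u^*\dot u).
\end{align}
At $\sigma=0$ we have $\chi=1$, $\re\dot\chi=0$ and $|e^{iS}|^2=e^{-2\pi s}$, so that
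\begin{equation}
J(0)=\Delta\im(w^*w')+K|w|^2=-k\nu .
\end{equation}
As $\sigma\to\infty$, equation~(\ref{wasym}) gives $\sigma^2|u|^2\to e^{\pi\tau}$. Only the term containing $\mathsf K\simeq-k\sigma^2$ survives, and $J\to-ke^{\pi\tau}$. Consequently,
\begin{equation}\label{conservation}
\nu=e^{\pi\tau}+\frac1k\int_0^\infty\dot J\,d\sigma .
\end{equation}
The right-hand side of~(\ref{Jdot}) is a Hermitian form in $(u,\dot u)$. It is positive definite when
\begin{equation}\label{criterion}
\begin{gathered}
\re\mathsf D>0,\\
(\re\mathsf D)\left(\re\mathsf L+\tfrac12\right)>\tfrac14\sigma^2+(\im\mathsf K)^2 .
\end{gathered}
\end{equation}
We have thus obtained the following criterion. \emph{If, for some splitting with $\tau\ge0$ and some $h$, condition~(\ref{criterion}) holds for all $\sigma>0$, then $\nu>e^{\pi\tau}\ge1$, and a superradiant mode obeys~(\ref{main}).} Only the coefficients of the wave equation enter this test.

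%%%%%%%%%%%%%%%%%%%%%%%% Charged scalar waves on Kerr--Newman
Our first application is a scalar field of mass $\mu\ge0$ and charge $e$ on a Kerr--Newman background of mass $M$, charge $Q$ and specific angular momentum $a$. A mode with frequency $\omega>\mu$ and azimuthal number $m$ obeys~(\ref{radial}) with~\cite{FN}
\begin{equation}
\begin{gathered}
\Delta=x^2-b^2,\qquad P=G^2-(\lambda+\mu^2r^2)\Delta,\\
G=\omega(r^2+a^2)-am-eQr ,
\end{gathered}
\end{equation}
where $x=r-M$ and $b=\sqrt{M^2-a^2-Q^2}$. We take $b>0$ for now. The horizon is at $x=b$, and
\begin{equation}
\omega_c=\frac{am+eQr_+}{r_+^2+a^2},\qquad T=\frac{b}{2\pi(r_+^2+a^2)} .
\end{equation}
We assume that the mode is superradiant, $K_+=G(r_+)<0$. The separation constant $\lambda$ is an eigenvalue of
\[
-\frac{\partial_\theta\sin\theta\,\partial_\theta}{\sin\theta}
+\Big(a\omega\sin\theta-\frac{m}{\sin\theta}\Big)^2+\mu^2a^2\cos^2\theta .
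\]
Hence $\lambda\ge0$, and comparison with the associated Legendre operator gives
\begin{equation}\label{lambda}
\lambda\ge|m|(|m|+1)+2\omega|am|\qquad\text{if } am<0 .
\end{equation}

We choose $r_0=M$. Along the line $x=i\sigma$ we then have $\re\mathsf D=D\equiv\sigma^2+b^2$ and
\[
\re\mathsf L=\re[(1+ih)\Lambda]-\frac{D\dot h^2}{4(1+h^2)} .
\]
Since $D>\sigma^2$, condition~(\ref{criterion}) follows from
\begin{equation}\label{test}
\re[(1+ih)\Lambda]+\frac14\ge\frac{D\dot h^2}{4(1+h^2)}+\frac{(\im\mathsf K)^2}{D}.
\end{equation}

One elementary estimate will be used repeatedly. Suppose that $K=kx^2+px-c$, with $p$ real and $c>0$. The choice
\begin{equation}\label{hchoice}
h=\frac{p\,\sigma}{n},\qquad n=c+k\sigma^2,
\end{equation}
makes $\mathsf K$ real. Since $|\dot h|\le|p|/n$ and $n\ge c$,
\begin{equation}\label{hbound}
\frac{D\dot h^2}{1+h^2}\le\frac{p^2(\sigma^2+b^2)}{p^2\sigma^2+c^2}\le\max\Big(1,\frac{p^2b^2}{c^2}\Big).
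\end{equation}
In particular, if the quadratic is negative at both $x=b$ and $x=-b$, then $c>|p|b$ and the right-hand side of~(\ref{test}) is at most $1/4$.

Let $k=\sqrt{\omega^2-\mu^2}$ and $\eta=\omega-k$, so that $0\le\eta<\omega$ and $\mu^2=\eta(\eta+2k)$. The simplest splitting compatible with~(\ref{infinity}) is
\begin{equation}\label{split0}
\begin{gathered}
K_0(x)=G-\eta\Delta=kx^2+px-c,\\
\Lambda_0(x)=\lambda_0+2k\tau_0x,
\end{gathered}
\end{equation}
with
\begin{align}
p&=2\omega M-eQ,\qquad k\tau_0=\mu^2M-\eta p,\nonumber\\
c&=am-pM+\omega(M^2-a^2)-\eta b^2\ge am-pM,\nonumber\\
\lambda_0&=\lambda+\mu^2M^2+2\eta c+\eta^2b^2 .\label{constants}
\end{align}
There are three cases. The third arises only for massive fields.

\emph{(i) $p<0$.} Here $\tau_0\ge0$, and we use~(\ref{split0}) itself. Put $L=\frac12$ if $am\ge0$ and $L=|m|+\frac12$ if $am<0$. By~(\ref{constants}), $\lambda_0\ge\lambda+2\eta am$, and (\ref{lambda}) then gives $\lambda_0+\frac14\ge L^2$. The left-hand side of~(\ref{test}), $\lambda_0-2k\tau_0\sigma h+\frac14$, is therefore at least $L^2$ whenever $h\le0$.

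If $|p|\le L$, we take $h=0$, and the right-hand side is $p^2\sigma^2/D\le L^2$. If $|p|>L$, then $|a|\le M$ and $b\le M$ give
\[
c\ge M\left(|p|-L+\tfrac12\right)\ge\frac{M|p|}{2L}\ge\frac{b|p|}{2L}.
\]
We then take~(\ref{hchoice}), for which $h\le0$, and by~(\ref{hbound}) the right-hand side is again at most $L^2$.

\emph{(ii) $p\ge0$ and $\tau_0\ge0$.} Let $\epsilon=\min(p,\tau_0)$, which vanishes for a massless field, and choose
\[
K=K_0-\epsilon\,(x-b).
\]
Both $K_0$ and $K$ equal $K_+<0$ at $x=b$ and have non-negative linear coefficients. They are therefore also negative at $x=-b$, and $c>0$. From $\Lambda=\Lambda_0+(K^2-K_0^2)/\Delta$ we obtain
\begin{equation}
\Lambda=\lambda_0-\epsilon(2p-\epsilon)+2kb\epsilon+2k\tau x+\frac{\rho}{x+b},
\end{equation}
where $\tau=\tau_0-\epsilon\ge0$ and $\rho=-\epsilon\,[K_0(-b)+K(-b)]\ge0$.

The constant term is non-negative. Indeed $\lambda_0\ge\mu^2M^2$, and $\epsilon(2p-\epsilon)\le\mu^2M^2$. The latter is trivial for $\mu=0$, and otherwise follows from
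\begin{align*}
\mu^2M\ge k\epsilon+\eta p&=\tfrac12\left[(\eta+2k)\epsilon+\eta(2p-\epsilon)\right]\\
&\ge\mu\sqrt{\epsilon(2p-\epsilon)} .
\end{align*}
We take $h$ from~(\ref{hchoice}) with the coefficients of $K$. It is a positive function times $p-\epsilon$, so $h\ge0$ and $\tau h=0$. The linear term of $\Lambda$ thus contributes nothing to $\re[(1+ih)\Lambda]$, while the pole contributes $\rho\,(b+\sigma h)/D\ge0$. The left-hand side of~(\ref{test}) is at least $1/4$, and the right-hand side is at most $1/4$.

\emph{(iii) $p\ge0$ and $\tau_0<0$.} Again $K_0(\pm b)<0$, so the function
\[
H=-P/\Delta=\Lambda_0-K_0^2/\Delta
\]
tends to $-\infty$ at both ends of each of the intervals $(-\infty,-b)$ and $(b,\infty)$. Let $\Lambda_*$ be its maximum on $(b,\infty)$, attained at $x_*$. Evaluating $H$ at the zero of $G$ outside the horizon shows that $\Lambda_*\ge0$. Since $\Lambda_0$ is decreasing, we also have $\Lambda_*<\Lambda_0(b)$.

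At the zero of $K_0$ in $(-\infty,-b)$, on the other hand, $H=\Lambda_0>\Lambda_0(b)$. Hence $H=\Lambda_*$ at two distinct points $-d_1,-d_2<-b$. Together with the double root $x_*$, these are all the roots of the quartic $P+\Lambda_*\Delta$. We can therefore choose
\begin{equation}
K=k\,(x-x_*)\sqrt{(x+d_1)(x+d_2)},\quad\Lambda=\Lambda_* ,
\end{equation}
which satisfies our assumptions with $\tau=0$ and $K(b)=K_+$.

Each quadratic $k(x-x_*)(x+d_i)$ is negative at $x=\pm b$. Let $\tan\vartheta_i$, with $|\vartheta_i|<\pi/2$, be the corresponding function~(\ref{hchoice}). Inequality~(\ref{hbound}) then reads $\sqrt D\,|\dot\vartheta_i|\le\cos\vartheta_i$. As $-K$ is the geometric mean of the functions $k(x_*-x)(x+d_i)$, the choice $h=\tan\vartheta$ with $\vartheta=(\vartheta_1+\vartheta_2)/2$ makes $\mathsf K$ real. By the concavity of the cosine,
\[
\sqrt D\,|\dot\vartheta|\le\tfrac12(\cos\vartheta_1+\cos\vartheta_2)\le\cos\vartheta .
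\]
The right-hand side of~(\ref{test}) is thus at most $1/4$, and the left-hand side is $\Lambda_*+1/4$.

These cases are exhaustive. We conclude that \emph{$\nu>1$, and the bound~(\ref{main}) holds, for every superradiant scalar mode of every subextremal Kerr--Newman black hole}.

We next show that the bound is optimal, using the Liouville--Green integral equation (\cite{Olver}, Chap.~6). Where $K\neq0$, write $F=(k/K)^{1/2}e^{iS}y$. The solution with $y\to1$ and $y_S\equiv dy/dS\to0$ at the end $r_e$ of a path satisfies
\begin{equation}\label{volterra}
\begin{aligned}
y(r)&=1+\frac1{2i}\int_r^{r_e}\left(1-e^{2i[S(t)-S(r)]}\right)\mathcal U\,y\,dt,\\
y_S(r)&=\int_r^{r_e}e^{2i[S(t)-S(r)]}\,\mathcal U\,y\,dt,
\end{aligned}
\end{equation}
where
\[
\mathcal U=-\frac{\Lambda}{K}-\frac{\Delta K'^2}{4K^3}-\Big(\frac{\Delta K'}{2K^2}\Big)' .
\]
If $\im S$ does not decrease along the path, both kernels have modulus at most one. Iteration then bounds $|y-1|$ and $|y_S|$ by $e^{\mathcal V}-1$, where $\mathcal V=\int|\mathcal U\,dt|$.

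Take $a=\mu=0$, fix $0<Q<M$ and $\Lambda=\ell(\ell+1)$, and let $e\to\infty$ with $r_1=eQ/\omega$ in a bounded subset of $(r_+,\infty)$. Then $K=\omega r(r-r_1)$. On the line $r=M+i\sigma$ we have $\im\dot S=n/D>0$. Moreover $\mathcal V=O(1/eQ)$, because $\mathcal U$ is homogeneous of degree $-1$ in $K$, decays as $r^{-2}$, and has its poles away from the line. Evaluating~(\ref{nudef}) at $r=M$ and using~(\ref{volterra}),
\begin{align*}
\nu&=|y|^2+\im(y^*y_S)\\
&=1+\im\int_M^{M+i\infty}\mathcal U\,dr+O(\mathcal V^2).
\end{align*}
Reflecting the path in the real axis and closing it on the right shows that the middle term is $-\pi$ times the residue of $\mathcal U$ at $r_1$. Therefore
\begin{equation}\label{sharp}
\nu=1+\frac{\pi}{eQ}\Big[\big(\ell+\tfrac12\big)^2+\frac{Mr_1-Q^2}{2r_1^2}\Big]+O\Big(\frac1{e^2Q^2}\Big).
\end{equation}

If $\omega_c-\omega>0$ is held fixed, then $E$ is fixed and $\nu\to1$. Hence \emph{$Z$ tends to $\tanh[(\omega_c-\omega)/2T]$, for any prescribed value of the argument}. If $r_1$ is held fixed instead, $E$ is exponentially small and $Z\simeq1/\nu$. For $\ell=0$ the coefficient of $1/eQ$ in~(\ref{sharp}) has infimum $\pi/4\approx0.79$ over $r_1$, in agreement with the numerical fit $Z\approx1-0.8/eQ$ of~\cite{BCP}.

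Equation~(\ref{volterra}) also settles the extremal case. Increase $M$ slightly with all other parameters fixed, so that $b>0$ and the mode remains superradiant. Near the horizon and near infinity $P>0$, and there we may use $K=\sqrt P$, $\Lambda=0$. The ingoing and the outgoing solution are given by~(\ref{volterra}) along the real axis, with $r_e=r_+$ and $r_e=\infty$ respectively. The kernels are bounded and $\mathcal U=O(r^{-2})$ uniformly in $M$. By dominated convergence, both solutions and their derivatives converge, up to constant phases, as $b\to0$. Since $|\mathcal R|$ is a ratio of two Wronskians that cannot vanish together, $Z\le1$ holds in the limit.

%%%%%%%%%%%%%%%%%%%%%%%% Analogue spacetimes
Our second application is the draining vortex, with unit wave speed and background velocity $\mathbf v_0=(-A\,\hat{\bm r}+B\,\hat{\bm\phi})/r$, $A>0$. In units where $A=1$, its radial equation~\cite{BCL,RWPU} is~(\ref{radial}) with $\tilde r=r$ and\footnote{This corresponds to the potential of~\cite{BCL}, which contains the term $5A^2/4r^4$. The factor $1/4$ is missing from the expression printed in~\cite{RWPU}.}
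\begin{equation}
\begin{gathered}
\Delta=r^2-1,\qquad K=\omega r^2-mB,\\
\Lambda=m^2-\frac14-\frac3{4r^2}.
\end{gathered}
\end{equation}
Here $T=1/2\pi$, and superradiant modes have $0<\omega<\omega_c=mB$, so that $m^2\ge1$. We obtain more than~(\ref{main}) by moving the line all the way to the imaginary axis, where the equation is real.

In terms of $z=r^2$, the function $\Psi=\sqrt r\,F$ satisfies
\begin{equation}\label{zeq}
4\Big[(z-1)\frac d{dz}\Big]^2\Psi+\frac{(\omega z-mB)^2-m^2(z-1)}{z}\,\Psi=0,
\end{equation}
and the current is $2(z-1)\im(\Psi^*d\Psi/dz)$. On $r=i\sigma$ we put
\[
n=mB+\omega\sigma^2,\quad D=1+\sigma^2,\quad\Sigma=\int_0^\sigma\frac nD\,d\sigma,
\]
so that $|e^{iS}|=e^{-\pi s-\Sigma}$. Multiplying $\Psi$ by a constant of modulus $e^{\pi s}$, we arrange that $\Psi\simeq\sigma^{-1/2}e^{-\Sigma}$ as $\sigma\to\infty$. Then $\Psi$ is real for $z<0$, and its current for $0<z<1$ is $-\omega\nu$. Near the drain,
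\[
\Psi=\Psi_0\left[1-\tfrac14m^2(1+B^2)\,z\ln(-z)\right]+\Psi_1z+O(z^2\ln z),
\]
with $\Psi_0$ and $\Psi_1$ real. Passing to $z>0$ through the upper half-plane turns $\ln(-z)$ into $\ln z-i\pi$, and therefore
\begin{equation}\label{nuvortex}
\nu=\frac{\pi m^2(1+B^2)}{2\omega}\,\Psi_0^2 .
\end{equation}

It remains to estimate $\Psi_0$. The function $g=(n/\omega\sigma)^{1/2}\Psi$ behaves as $e^{-\Sigma}$ at infinity and obeys $d^2g/d\Sigma^2=(1+U)g$, with
\begin{equation}\label{U}
U=\frac{3D^2}{4\sigma^2n^2}+\frac D{n^2}\Big[m^2+v-\frac{\omega D}{2n}(1+3v)\Big],
\end{equation}
where $v=(\omega\sigma^2-mB)/n\in(-1,1)$. For a superradiant mode $0<\omega D/n<1$. The square bracket thus lies between $m^2+v$ and $m^2-(1+v)/2$, both of which are positive. Furthermore $n/D$ is decreasing, so $\Sigma\ge\sigma n/D$. It follows that
\[
U>U_0\equiv\frac3{4\Sigma^2}.
\]

The equation with potential $U_0$ is solved by a modified Bessel function, $g_0=(2\Sigma/\pi)^{1/2}\,\mathrm K_1(\Sigma)$, which also behaves as $e^{-\Sigma}$. Both $g$ and $g_0$ are positive, being decaying solutions with positive potentials. Integrating the derivative of their Wronskian gives
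\begin{equation}\label{sturm}
-\frac d{d\Sigma}\ln\frac g{g_0}=\frac1{gg_0}\int_\Sigma^\infty(U-U_0)\,gg_0\,d\Sigma'>0 .
\end{equation}
Comparing each of them with $e^{-\Sigma}$ in the same way shows that $e^{2\Sigma}gg_0$ is decreasing. The right-hand side of~(\ref{sturm}) is therefore at most $\int_\Sigma^\infty(U-U_0)e^{-2(\Sigma'-\Sigma)}d\Sigma'$. A second integration shows that $\gamma=\lim_{\Sigma\to0}g/g_0$ satisfies
\[
1<\gamma^2\le e^I,\qquad I=\int_0^\infty(U-U_0)\,d\Sigma .
\]
As $\sigma\to0$ we have $g^2\simeq mB\,\Psi_0^2/(\omega\sigma)$ and $g_0^2\simeq2/(\pi mB\sigma)$. Equation~(\ref{nuvortex}) thus becomes $\nu=(1+B^{-2})\gamma^2$.

The integral $I$ is elementary. In units of $\int_0^\infty d\sigma/n=\pi/(2\sqrt{mB\omega})$, the first term of~(\ref{U}) minus $U_0$ contributes $\frac34(1-\omega/\omega_c)$. The second term contributes $m^2-\frac58+\omega/8\omega_c$, because $v$ and $v^2$ have averages $0$ and $\frac12$ with the weight $1/n$. Restoring $A$, so that $\omega_c=mB/A^2$ and $T=1/2\pi A$, we arrive at
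\begin{equation}\label{twosided}
\begin{gathered}
1+\frac{A^2}{B^2}<\nu\le\Big(1+\frac{A^2}{B^2}\Big)e^I,\\
I=\frac\pi{2\sqrt{mB\omega}}\Big(m^2+\frac18-\frac{5\omega}{8\omega_c}\Big).
\end{gathered}
\end{equation}
Through~(\ref{exact}), this bounds the gain of every superradiant mode from above and from below. In particular, (\ref{main}) holds, and
\begin{equation}
Z<\frac{B^2}{A^2+B^2}.
\end{equation}
\emph{The gain is smaller than the fraction of the flow's kinetic energy that is rotational.} When $|B|/A\to\infty$ at fixed $m$ and $\omega/\omega_c$, both $I$ and $E$ tend to zero. The supremum of the gain over all draining vortices is therefore exactly $100\%$.

%%%%%%%%%%%%%%%%%%%%%%%% Real modes and spontaneous emission
A bound on the gain also bears on stability. A real-frequency solution that is ingoing at the horizon and outgoing at infinity has $\alpha=0$, which corresponds to infinite gain. Outside the superradiant band, conservation of the exterior current forbids this. Inside it, such modes have been excluded for massless fields on Kerr by Whiting's transformation and its extensions~\cite{Whiting,SR,TdC,PV}, and recently for gravito-electromagnetic perturbations of Kerr--Newman~\cite{Hintz}.

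By~(\ref{alphabeta}), our inequality $\nu>1$ is equivalent to
\begin{equation}
|\alpha|^2>\frac{k}{|K_+|}\coth\frac{\omega_c-\omega}{2T}.
\end{equation}
Negative frequencies follow by complex conjugation, which reverses $\omega$, $m$ and $e$. Thus a scalar field of any mass and charge has no real modes with $|\omega|>\mu$ on a subextremal Kerr--Newman background. For charged fields on Reissner--Nordstr\"om, a quantitative version of this property is a hypothesis of Gajic's decay estimates outside a restricted range of parameters~\cite{Gajic}. We have not recast our inequality in the form needed there. Nor does our argument concern bound states with $|\omega|<\mu$, which can be unstable~\cite{FN}.

The number $\nu$ also has a quantum meaning. The mean number of quanta emitted spontaneously into a mode is $N=-Z/(E-1)$~\cite{Hawking}. For the superradiant modes of both systems at $T>0$, equation~(\ref{exact}) gives
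\begin{equation}
N=\frac1{e^{(\omega-\omega_c)/T}+\nu}<\frac1{e^{(\omega-\omega_c)/T}+1}.
\end{equation}
Although the field is bosonic, its emission into these modes stays below the Fermi--Dirac distribution, and hence below one quantum per mode.

To summarise, the current on the real exterior determines whether superradiance occurs, and the current on a complex line through the interior limits how strong it can be. For scalar test fields on Kerr--Newman black holes, and for non-dispersive waves on a draining vortex, this gives the optimal bound~(\ref{main}). Condition~(\ref{criterion}) is sufficient, and we do not claim that it is necessary. It can be tested on any radial equation of the class~(\ref{radial})--(\ref{infinity}), and so may help to identify which other superradiant systems can more than double the energy of a wave.

\end{document}
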